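\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\d{\delta}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\NN{\mathbb N_0}
\def\SCF{\operatorname{SCF}}
\def\DCF{\operatorname{DCF}}
\def\SDCF{\operatorname{SDCF}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\Dep{\operatorname{Dep}}
\def\ord{\operatorname{ord}}
\def\ad{\operatorname{ad}}

\title[Separably differentially closed $\g$-fields]{Separably differentially closed fields with a Lie algebra of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
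Ino and Le\'on S\'anchez axiomatised the fields with one derivation that are existentially closed in their separable extensions, classified the completions, and proved quantifier elimination and stability. We extend these results, in characteristic $p>0$, to any number of commuting derivations, and more generally to actions of any locally finite-dimensional Lie algebra $\g$. We also strengthen stability to equationality. For finite-dimensional $\g$, axioms in one unknown suffice and prime models exist over all sets. The hypothesis is optimal among solvable Lie algebras: for these, the class is elementary exactly when $\g$ is locally finite-dimensional. For derivations subject to Lie identities over an infinite field, it is elementary exactly when the identities are trivial or imply an Engel identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The completions $\SCF_{p,e}$ of the theory of separably closed fields were found by Ershov \cite{Er}, and the theory $\DCF_p$ of differentially closed fields of characteristic $p$ was developed by Wood \cite{Wo}. Ino and Le\'on S\'anchez \cite{IL} brought the two subjects together by studying ordinary differential fields that are existentially closed in their separable extensions. They characterised these fields in several ways, one of them first-order, and showed that the completions are indexed by the differential degree of imperfection $\epsilon$. They also obtained quantifier elimination, stability and prime model extensions. Their axioms rest on the fact that, for one derivation and one unknown, a separable prime differential ideal is determined by a single polynomial.

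\medskip

For several derivations, Pierce \cite{Pi} constructed the model companion $\DCF_{p,m}$ of fields with $m$ commuting derivations. Its stability and forking are treated by Kowalski, Le\'on S\'anchez and Martin-Pizarro \cite{KLM}. Model companions for derivations spanning a finite-dimensional Lie algebra are studied by Yaffe \cite{Ya} in characteristic zero and by Dobrowolski and Le\'on S\'anchez \cite{DL}. In characteristic $p$ these theories correspond to $\epsilon=0$. Gogolok \cite{Go} studies existential closedness in separable extensions for a range of operators, using extensions that are finitely generated as fields. Here we must also handle extensions of infinite transcendence degree, together with their integrability conditions.

\medskip

Fix a perfect field $k$ of characteristic $p>0$ and a nonzero Lie algebra $\g$ over $k$. A \emph{$\g$-field} is a field $K\supseteq k$ with a Lie algebra homomorphism $\g\to\operatorname{Der}_k(K)$. Taking $k=\mathbb F_p$ and $\g$ abelian gives fields with commuting derivations, and \cite{IL} is the case $\dim\g=1$.

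\begin{definition}
A $\g$-field $K$ is \emph{separably differentially closed} if it is existentially closed in every $\g$-field extension that is separable over $K$. We call $\g$ \emph{admissible} if these $\g$-fields form an elementary class, and we then write $\SDCF_\g$ for their theory.
\end{definition}

Our axioms use \emph{passive systems} (Definition~\ref{passive}). Such a system consists of a smooth affine variety of jets and a set of equations solved for some derivatives of the next order, subject to finitely many compatibility conditions. Recall that $\g$ is \emph{locally finite-dimensional} if its finitely generated subalgebras are finite-dimensional.

\medskip

\noindent{\bf Theorem A.} {\it Every locally finite-dimensional Lie algebra is admissible. If $\g$ is finite-dimensional, the following are equivalent for a $\g$-field $K$.
\begin{itemize}
\item[(i)] $K$ is separably differentially closed.
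\item[(ii)] Every passive system over $K$ has a solution in $K$.
\item[(iii)] Every passive system over $K$ in one unknown has a solution in $K$.
\item[(iv)] $K$ is existentially closed in each of its separable, differentially algebraic extensions.
\item[(v)] $K$ is constrainedly closed.
\item[(vi)] If $P$ is a separable prime differential ideal of $K\{x_1,\dots,x_n\}$ and $h\notin P$, then $P$ has a zero in $K^n$ at which $h$ does not vanish.
\end{itemize}
Conditions {\rm(ii)} and {\rm(iii)} are first-order.}

\medskip

Let $C_K$ be the field of elements of $K$ killed by $\g$. As in \cite{IL}, define $\epsilon(K)\in\NN\cup\{\infty\}$ by $[C_K:K^p]=p^{\epsilon(K)}$. The classification of completions needs no hypothesis beyond the existence of the theory.

\medskip

\noindent{\bf Theorem B.} {\it Let $\g$ be admissible. If $\g$ is finitely generated, the completions of $\SDCF_\g$ are obtained by specifying $\epsilon$, and every value occurs. Otherwise $\SDCF_\g$ is complete.}

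\medskip

\noindent{\bf Theorem C.} {\it Let $\g$ be admissible and let $T$ be a completion of $\SDCF_\g$. Then $T$ eliminates quantifiers after adding the $\lambda$-functions. It is equational, hence stable, and it is not superstable. If $\g$ is finite-dimensional, then $T$ has a prime model over every set, unique up to isomorphism when $k$ is countable.}

\medskip

Equationality was known for $\DCF_p$, by Srour, and for $\SCF_{p,e}$; see Martin-Pizarro and Ziegler \cite{MZ} for both. It strengthens the stability theorem of \cite{IL} already for one derivation, and the stability of $\DCF_{p,m}$ already for $\epsilon=0$.

\medskip

It remains to ask which Lie algebras are admissible. We give a general obstruction and answer the question completely in two classes.

\medskip

\noindent{\bf Theorem D.} {\it
\begin{enumerate}
\item If $\g$ is admissible, then its enveloping algebra is left coherent.
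\item A solvable Lie algebra is admissible if and only if it is locally finite-dimensional.
\item Let $k$ be infinite and let $\g$ be a free algebra of rank at least two in a variety $\mathcal V$ of Lie algebras. Then $\g$ is admissible if and only if $\mathcal V$ consists of all Lie algebras or satisfies an Engel identity $(\ad x)^ny=0$.
\end{enumerate}}

\medskip

We do not obtain a characterisation of admissibility for arbitrary $\g$. In particular, we do not know whether the converse of (1) holds.

\medskip

\noindent{\bf Conventions.} Tuples are finite. Extensions and embeddings of $\g$-fields respect the action. We write $H=U(\g)$ for the enveloping algebra, and PBW for the Poincar\'e--Birkhoff--Witt theorem.

\section{Preliminaries}

\subsection{Algebraic preliminaries}
A subset $B$ of a field $L$ is \emph{$p$-independent over} a subfield $K$ if its $p$-monomials (the monomials with all exponents less than $p$) are linearly independent over $KL^p$. A maximal such set is a \emph{$p$-basis} of $L$ over $K$. When $K=\mathbb F_p$ we omit it. A $K$-algebra is \emph{separable} if it is geometrically reduced.

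Let $R$ be a polynomial ring over $K$ in finitely many variables, let $E=\{e_1,\dots,e_r\}\subset R$, and let $g\in R$. We call $(E,g)$ a \emph{smooth pair} if $g$ is a multiple of an $r\times r$ minor of the Jacobian matrix of $E$, and $R[1/g]/(E)\neq0$. The empty minor is $1$. The following facts are standard; see \cite[\S\S26, 30]{Ma}.

\begin{fact}\label{alg}\
\begin{enumerate}
\item If $L/K$ is separable and $B\subseteq L$ is $p$-independent over $K$, then $B$ is algebraically independent over $K$ and $L/K(B)$ is separable.
\item A finitely generated extension $L/K$ with $L=KL^p$ is algebraic.
\item Separability of algebras is preserved by base change, localisation, direct limits and adjoining indeterminates. The localisation of a separable $K$-algebra at a minimal prime is a separable field extension of $K$.
\item If $(E,g)$ is a smooth pair, then $R[1/g]/(E)$ is separable. Conversely, if $\mathfrak p$ is a prime of $R$ with $R/\mathfrak p$ separable and $h\in R\setminus\mathfrak p$, then there is a smooth pair with $h\mid g$, $g\notin\mathfrak p$ and $ER[1/g]=\mathfrak pR[1/g]$.
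\end{enumerate}
\end{fact}

\subsection{Differential algebraic preliminaries}
A \emph{$\g$-ring} is a commutative $k$-algebra on which $\g$ acts by $k$-derivations. Localisations and tensor products of $\g$-rings are $\g$-rings, and so is $\Sym_k V$ for any left $H$-module $V$. The differential polynomial ring in $x=(x_1,\dots,x_n)$ is $K\{x\}=K\otimes_k\Sym_k(H^n)$. A \emph{differential ideal} is an ideal stable under $\g$. A prime ideal is \emph{separable} if the quotient is separable over $K$.

For a tuple $a$ in an extension of $K$, we write $K\langle a\rangle$ for the $\g$-field it generates and $I(a/K)$ for its ideal in $K\{x\}$. A single element $a$ is \emph{differentially transcendental} over $K$ if $I(a/K)=0$, and \emph{differentially algebraic} otherwise. Following \cite{IL}, a \emph{differential $p$-basis} of $K$ is a maximal subset of $C_K$ that is $p$-independent in $K$.

The first two lemmas are Kolchin's in the commuting case \cite[Ch.~II]{Ko}.

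\begin{lemma}\label{const}
Let $L/K$ be an extension of $\g$-fields and $B_0$ a differential $p$-basis of $K$.
\begin{enumerate}
\item $L/K$ is separable if and only if $B_0$ is $p$-independent in $L$.
\item Suppose $B\subseteq C_L\setminus B_0$ and $B_0\cup B$ is $p$-independent in $L$. Then $B$ is algebraically independent over $K$ and $L/K(B)$ is separable.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a shortest relation $\sum a_ic_i=0$ among given elements $c_i\in C_L$, with $a_i\in K$ and $a_1=1$. Applying the elements of $\g$ shows that all $a_i$ lie in $C_K$. So $K$ and $C_L$ are linearly disjoint over $C_K$. As $C_KL^p\subseteq C_L$, the tower property shows that $K$ and $L^p$ are linearly disjoint over $K^p$ exactly when $C_K$ and $L^p$ are. This is (1).

The tower property also shows that $KL^p$ and $C_L$ are linearly disjoint over $C_KL^p=L^p(B_0)$. So in (2) the set $B$ is $p$-independent over $K$, and Fact~\ref{alg}(1) applies.
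\end{proof}

\begin{lemma}\label{amalg}
If $L/K$ and $M/K$ are extensions of $\g$-fields and $L/K$ is separable, then $L$ embeds over $K$ in a separable extension of $M$.
\end{lemma}
\begin{proof}
Localise the $\g$-ring $L\otimes_KM$ at a minimal prime and use Fact~\ref{alg}(3).
\end{proof}

\subsection{Model-theoretic preliminaries}
The language $\mathcal L_\g$ is that of rings, with constants for $k$ and a function symbol for each element of $\g$. Lemma~\ref{amalg} immediately gives the following.

\begin{corollary}\label{embed}
Let $M$ be separably differentially closed, $K\subseteq M$ a $\g$-subfield and $L/K$ a separable extension. Every quantifier-free formula over $K$ that is satisfiable in $L$ is satisfiable in $M$. If $M$ is $|L|^+$-saturated, then $L$ embeds in $M$ over $K$.
\end{corollary}

\begin{lemma}\label{exist}
Every $\g$-field $K$ has a separable extension $M$ that is separably differentially closed and has $\epsilon(M)=\epsilon(K)$.
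\end{lemma}
\begin{proof}
The class of separable extensions of $K$ is closed under unions of chains, so it has an existentially closed member $M$. By transitivity of separability, $M$ is separably differentially closed.

Let $B_0$ be a differential $p$-basis of $K$, and suppose $c\in C_M\setminus M^p(B_0)$. Extend the action to $M'=M(c^{1/p})$ by making $c^{1/p}$ a constant. Since $M'^p=M^p(c)$, the set $B_0$ is $p$-independent in $M'$, so $M'/K$ is separable. But $M$ is not existentially closed in $M'$, a contradiction. Thus $B_0$ is a differential $p$-basis of $M$.
\end{proof}

Let $\Dep(y_1,\dots,y_n)$ say that the $y_i$ are linearly dependent over the $p$-th powers. The \emph{$\lambda$-functions} are defined by $\lambda_{n,i}(y_0,\dots,y_n)=z_i$ if $y_0=\sum_{i=1}^nz_i^py_i$ and $\neg\Dep(y_1,\dots,y_n)$. They take the value $0$ if there are no such $z_i$ or if $\Dep(y_1,\dots,y_n)$ holds. Note that $y^{-1}=\lambda_{1,1}(1,y^p)$. In the expanded language $\mathcal L_\g^\lambda$, the substructures of $M$ are the $\g$-subfields over which $M$ is separable.

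A formula $\phi(x;y)$ is an \emph{equation} if no model contains a sequence $(a_i,b_i)_{i\in\NN}$ with $\phi(a_i;b_j)$ for all $i<j$ and $\neg\phi(a_i;b_i)$ for all $i$. A theory is \emph{equational} if every partitioned formula is equivalent to a Boolean combination of equations. Equational theories are stable; see \cite[\S2]{MZ}.

\section{Separable prime differential ideals and passive systems}

In this section $\g$ has a finite basis $\d_1,\dots,\d_m$. For $\alpha\in\NN^m$ put $\d^\alpha=\d_1^{\alpha_1}\cdots\d_m^{\alpha_m}$. By PBW, $K\{x\}$ is the polynomial ring in the \emph{derivatives} $v=\d^\alpha x_j$. We put $\ord v=|\alpha|$ and order the derivatives lexicographically by $(|\alpha|,j,\alpha)$, which gives order type $\omega$. The \emph{shift} of $v$ by $\beta$ is $v+\beta=\d^{\alpha+\beta}x_j$. Shifting preserves the ordering. We write $1_i$ for the $i$-th unit vector, and we will repeatedly use
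\begin{equation}\label{pbw}
\d^\beta\d^\alpha\in\d^{\alpha+\beta}+\sum_{|\gamma|<|\alpha|+|\beta|}k\,\d^\gamma .
\end{equation}

Fix $d\geq1$, let $R=K[v:\ord v<d]$, and let $0\ne g\in R$. Put $S=K\{x\}[1/g]$. For $\ord v\geq d$ put $S_{<v}=K[w:w<v][1/g]$. By \eqref{pbw}, $\d^\beta S_{<v}\subseteq S_{<v+\beta}$.

Let $E\subset R$ be finite, let $U$ be a set of derivatives of order $d$, and let $F=\{f_u:u\in U\}$ with $f_u\in u+S_{<u}$. Then
\[
\d^\beta f_u\in(u+\beta)+S_{<u+\beta}.
\]
Let $I$ be the ideal of $S$ generated by $E$ and all $\d^\beta f_u$. For $\ord v\geq d$, let $I_v$ be the ideal generated by $E$ and those $\d^\beta f_u$ with $u+\beta<v$.

\begin{definition}\label{passive}
The triple $(E,F,g)$ is a \emph{passive system} if the following hold.
\begin{itemize}
\item[(P1)] $(E,g)$ is a smooth pair in $R$.
\item[(P2)] $\d_ie$ lies in the ideal of $S$ generated by $E\cup F$, for all $e\in E$ and all $i$.
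\item[(P3)] If $u,u'\in U$ are derivatives of the same unknown, with least common shift $v=u+\beta=u'+\beta'$, then $\d^\beta f_u-\d^{\beta'}f_{u'}\in I_v$.
\end{itemize}
A \emph{solution} is a tuple $a$ with $g(a)\neq0$ at which $E$ and $F$ vanish.
\end{definition}

\begin{remark}\label{fo}
The statement that all passive systems have solutions is first-order. Indeed, fix $n$, $d$, $U$ and $|E|$. Bound the orders, the degrees and the powers of $g$ in the denominators, both in the system and in the multipliers witnessing (P1)--(P3). The condition $R[1/g]/(E)\neq0$ is quantifier-free in the coefficients, by quantifier elimination for algebraically closed fields. The remaining conditions are differential polynomial equations in the coefficients of the system and of the multipliers. We take one axiom for each choice of the data and the bounds.

When $m=n=1$, an irreducible $f$ of order $d-1$ with separant $s_f\neq0$ and a nonzero $g$ of lower order give the passive system $(\{f\},\{\d f/s_f\},gs_f)$. So the scheme contains the axioms of \cite{IL} for irreducible $f$.
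\end{remark}

Call a derivative of order at least $d$ \emph{principal} if it is a shift of an element of $U$, and \emph{parametric} otherwise. For each principal $v$, choose one $f_v=\d^\beta f_u$ with $u+\beta=v$. The next result is a form of the Riquier--Janet--Rosenfeld lemma; compare \cite{Ro,Pi}.

\begin{proposition}\label{rosenfeld}
Every passive system over $K$ has a solution in a separable extension of $K$.
\end{proposition}
\begin{proof}
By (P2) and \eqref{pbw}, $\d_iI_v\subseteq I_{v+1_i}$. Hence $I$ is a differential ideal and $\d^\gamma I_v\subseteq I_{v+\gamma}$. Also $\d^\gamma\d^\beta f_u\equiv\d^{\beta+\gamma}f_u$ modulo $I_{u+\beta+\gamma}$. Applying $\d^\gamma$ to (P3), we see that $\d^\beta f_u\equiv f_v$ modulo $I_v$ whenever $u+\beta=v$. By induction on $v$, the ideal $I$ is generated by $E$ and the $f_v$.

Since $f_v\in v+S_{<v}$, the $f_v$ and the parametric derivatives form a system of polynomial variables for $S$ over $R[1/g]$. So the $\g$-ring $S/I$ is a polynomial ring over $R[1/g]/(E)$. It is therefore nonzero and separable, and we localise it at a minimal prime.
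\end{proof}

For the converse we sort the derivatives by $p$-dependence instead of algebraic dependence. This avoids any discussion of inseparable leaders.

\begin{theorem}\label{structure}
Let $L=K\langle a\rangle$ be separable over $K$. Put $P=I(a/K)$ and $L_d=K(v(a):\ord v<d)$, and let $h\in K\{x\}\setminus P$.
\begin{enumerate}
\item There is a passive system that has $a$ as a solution, and all of whose solutions are zeros of $P$ at which $h$ does not vanish.
\item Either $\operatorname{trdeg}(L_d/K)=O(d^{m-1})$ and $L$ is differentially algebraic over $K$, or some entry $t$ of $a$ is differentially transcendental over $K$ with $L/K\langle t\rangle$ separable.
\end{enumerate}
\end{theorem}
\begin{proof}
For $s\geq1$ let
\[
\Lambda_s=\{v: v(a)\in KL_s^p(w(a):w<v)\}.
\]
Let $\Lambda=\bigcup_s\Lambda_s$, and let $\Pi$ be the set of all other derivatives. Then $\Pi(a)$ is a $p$-basis of $L$ over $K$, so it is algebraically independent over $K$.

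As $\g$ kills $L_s^p$, formula \eqref{pbw} shows that each $\Lambda_s$ is closed under shifts. By Dickson's lemma, $\Lambda$ consists of the shifts of finitely many derivatives. Choose $s$ so that these lie in $\Lambda_s$ and have order at most $s$. Then
\begin{equation}\label{rational}
v(a)\in K(w(a):w<v)\qquad\text{for all }v\in\Lambda\text{ with }\ord v\geq s.
\end{equation}
Hence $L_d=L_s(\Pi_{<d}(a))$ for $d\geq s$, where the subscript on $\Pi$ restricts the order. In particular $L$ is finitely generated over $K(\Pi(a))$, so it is algebraic over that field by Fact~\ref{alg}(2). For all large $d$, therefore, $L_d$ is algebraic over $K(\Pi_{<d}(a))$, and
\begin{equation}\label{indep}
\Pi_{\geq d}(a)\text{ is algebraically independent over }L_d.
\end{equation}

(1) Fix such a $d$, larger than $s$ and than the order of $h$. Let $U$ be the set of elements of $\Lambda$ of order $d$. The principal derivatives are then the elements of $\Lambda_{}$ of order at least $d$, and the parametric ones are those of $\Pi_{\geq d}$.

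Each $u\in U$ equals $u_0+1_i$ for some $i$ and some $u_0\in\Lambda$ of order $d-1$. By \eqref{rational}, $u_0(a)=r(a)/q_u(a)$ with $r,q_u\in K[w:w<u_0]\subseteq R$ and $q_u(a)\ne0$. Put $f_u=\d_i(u_0-r/q_u)$. By Fact~\ref{alg}(4) there is a smooth pair $(E,g)$ such that $g\notin P$, $g$ is a multiple of $h\prod_uq_u$, and $E$ generates $(P\cap R)R[1/g]$. Then $f_u\in u+S_{<u}$, and $E$ and $F=\{f_u:u\in U\}$ vanish at $a$.

We claim that any $f\in S_{<v}$ with $f(a)=0$ lies in $I_v$. Modulo the $f_w$ with $w<v$ principal, $f$ is congruent to a polynomial in parametric derivatives with coefficients in $R[1/g]$. By \eqref{indep} these coefficients vanish at $a$, so they lie in the ideal generated by $E$. This proves the claim.

The claim gives (P3). It also gives (P2), on taking for $v$ the first derivative of order $d+1$. Finally it gives $P\subseteq I$, so every solution is a zero of $P$. As $h\mid g$, the polynomial $h$ vanishes at no solution.

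(2) Suppose every $x_j$ has a derivative in $\Lambda$. Then $\operatorname{trdeg}(L_d/K)=|\Pi_{<d}|=O(d^{m-1})$ for large $d$. An element of $L_{d_0}$ has $\binom{d+m-1}{m}$ derivatives of order less than $d$, all in $L_{d_0+d}$, so it is differentially algebraic. Otherwise all derivatives of some $x_j$ lie in $\Pi$, and $t=a_j$ is as required by Fact~\ref{alg}(1).
\end{proof}

\section{Separably differentially closed $\g$-fields}

\subsection{Finite-dimensional Lie algebras}
In this subsection $\g$ is still finite-dimensional. Following Kolchin, a tuple $a$ is \emph{constrained} over $K$, with \emph{constraint} $h$, if $I(a/K)$ is maximal among the separable prime differential ideals not containing $h$. As in \cite{IL}, $K$ is \emph{constrainedly closed} if every tuple constrained over $K$ lies in $K$.

Suppose $K\langle a\rangle/K$ is separable. Then $a$ is constrained if and only if it satisfies a quantifier-free formula $\phi_a$ over $K$ all of whose solutions $b$ in separable extensions of $K$ have $I(b/K)=I(a/K)$. In one direction, apply Theorem~\ref{structure}(1) to a constraint. In the other, we may take $\phi_a$ to be a conjunction of equations and one inequation $h\neq0$, and then $h$ is a constraint.

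\begin{proposition}\label{first}
Conditions {\rm(i)}, {\rm(ii)}, {\rm(v)} and {\rm(vi)} of Theorem A are equivalent. In particular, $\g$ is admissible.
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii) is Proposition~\ref{rosenfeld}, and (ii)$\Rightarrow$(vi) is Theorem~\ref{structure}(1).

(vi)$\Rightarrow$(v). Let $a$ have constraint $h$, and let $b$ be a zero of $I(a/K)$ in $K$ with $h(b)\neq0$. By maximality $I(b/K)=I(a/K)$, so $a=b$.

(v)$\Rightarrow$(i). Let $b$, in a separable extension, satisfy finitely many equations and an inequation $h\neq0$ over $K$. By Fact~\ref{alg}(3) and Zorn's lemma, $I(b/K)$ is contained in an ideal maximal among the separable prime differential ideals not containing $h$. Its generic zero is constrained, so it is a solution in $K$.

Admissibility follows from Remark~\ref{fo}.
\end{proof}

The next two lemmas extend results of Kolchin and Seidenberg on commuting derivations; see \cite[III.10 and II.8]{Ko}.

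\begin{lemma}\label{constrained}
If $a$ is constrained over $K$ and $L=K\langle a\rangle$, then $L$ is differentially algebraic over $K$, and every differential $p$-basis of $K$ is one of $L$.
\end{lemma}
\begin{proof}
We first show that any $t\in L$ with $L/K\langle t\rangle$ separable is constrained over $K$. Write $t=r(a)/q(a)$ and let $\theta(y)$ be
\[
\exists x\,(\phi_a(x)\wedge q(x)y=r(x)\wedge q(x)\neq0).
\]
The models of $\SDCF_\g$ that are separable extensions of $K$ form an elementary class in $\mathcal L_\g(K)$. In each of them, the quantifier-free type of $t$ over $K$ implies $\theta$, by Corollary~\ref{embed}. By compactness, a single formula $\psi$ of this type implies $\theta$ in all of them. By Lemma~\ref{exist}, any solution of $\psi$ in a separable extension of $K$ is then of the form $r(b)/q(b)$ with $I(b/K)=I(a/K)$. So it has the same ideal as $t$, and $t$ is constrained.

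A differentially transcendental element is not constrained. Indeed, for $0\neq h\in K\{y\}$ and $d>\ord h$, the system $(\emptyset,\{\d_1^dy\},h)$ is passive, so it has a solution in a separable extension. Theorem~\ref{structure}(2) now shows that $L/K$ is differentially algebraic.

A transcendental constant is not constrained either. Indeed, any proposed constraint is nonzero at some element of $\overline{\mathbb F}_p$, and such an element is a constant in a separably algebraic extension of $K$. Lemma~\ref{const}(2) now shows that a differential $p$-basis of $K$ cannot be enlarged in $L$.
\end{proof}

\begin{lemma}\label{primitive}
Suppose no nonzero element of $K\{y\}$ vanishes on all of $K$. If $L=K\langle a_1,\dots,a_n\rangle$ is separable and differentially algebraic over $K$, then $L=K\langle c\rangle$ for some $c\in L$.
\end{lemma}
\begin{proof}
We follow Kolchin's argument. By induction we may assume $L=K\langle a,b\rangle$. Let $t$ be a differential indeterminate over $L$, write $t_\alpha=\d^\alpha t$, and put $c=a+tb$. By the bound in Theorem~\ref{structure}(2), the derivatives of $c$ are algebraically dependent over $K\langle t\rangle$.

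Take a nonzero relation $G(t,c)=0$, with $G\in K\{t,y\}$ of least degree in the variables $y_\alpha=\d^\alpha y$. As $L\langle t\rangle/K\langle t\rangle$ is separable, $G$ is not a polynomial in the $y_\alpha^p$. By minimality, $(\partial G/\partial y_\alpha)(t,c)\neq0$ for some $\alpha$. Choose such an $\alpha$ with $|\alpha|$ maximal.

Now $\d^\beta c-\d^\beta a-t_\beta b$ is an $L$-linear combination of the $t_\gamma$ with $|\gamma|<|\beta|$. Applying $\partial/\partial t_\alpha$ to $G(t,c)=0$ therefore gives
\[
\frac{\partial G}{\partial t_\alpha}(t,c)+b\,\frac{\partial G}{\partial y_\alpha}(t,c)=0\quad\text{in }L\{t\}.
\]
Expanding in a basis of $L$ over $K$, we find $\tau\in K$ with $(\partial G/\partial y_\alpha)(\tau,a+\tau b)\neq0$. Then $b\in K\langle a+\tau b\rangle$, so $a+\tau b$ generates $L$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem A]
By Proposition~\ref{first}, it suffices to prove (iii)$\Rightarrow$(iv)$\Rightarrow$(v), since (ii)$\Rightarrow$(iii) is trivial.

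Assume (iii). The systems $(\emptyset,\emptyset,g)$ show that Lemma~\ref{primitive} applies to $K$. Let $a$ satisfy a quantifier-free formula over $K$ in a separable, differentially algebraic extension. Write $K\langle a\rangle=K\langle c\rangle$ and express the entries of $a$ as differential rational functions of $c$. The formula then follows from finitely many equations and one inequation satisfied by $c$. These have a solution in $K$, by Theorem~\ref{structure}(1) with $n=1$.

Assume (iv), and let $a$ be constrained over $K$. By Lemma~\ref{constrained}, $\phi_a$ has a solution in $K$, and that solution must be $a$.
\end{proof}

\subsection{Infinite-dimensional Lie algebras}
Now let $\g$ be arbitrary and let $\h$ be a subalgebra. Choose an ordered basis of $\g$ that ends with a basis of $\h$. Let $\mathcal W$ be the set of PBW monomials in the remaining basis elements.

\begin{proposition}\label{induce}
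Let $K$ be a $\g$-field, $L/K$ a separable extension of $\h$-fields, and $(t_i)$ a $p$-basis of $L$ over $K$. There is a $\g$-field extension $M$ of $K$, containing $L$ as an $\h$-subfield, such that the elements $wt_i$ with $1\neq w\in\mathcal W$ are algebraically independent over $L$ and generate $M$ over $L$.
\end{proposition}
\begin{proof}
Let $W$ be the span of $\mathcal W$. It is a subcoalgebra of $H$, and multiplication $W\otimes U(\h)\to H$ is an isomorphism of coalgebras and of right $U(\h)$-modules.

For a commutative $k$-algebra $R$, give $R^H=\Hom_k(H,R)$ and $R^W=\Hom_k(W,R)$ the convolution product. Then $R^H$ is a $\g$-ring under $(\d f)(h)=f(h\d)$. For any $\g$-ring $A$, the algebra maps $\varphi:A\to R$ correspond bijectively to the $\g$-ring maps $A\to R^H$, by $a\mapsto(h\mapsto\varphi(ha))$. As $\g$ kills $p$-th powers, we have $f^p=f(1)^p\cdot1$ in $R^H$, and hence also in its quotient $R^W$. Moreover $R^H\cong(R^W)^{U(\h)}$ as $\h$-rings.

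Let $A$ be the universal $\g$-ring equipped with an $\h$-ring map $L\to A$ that is $\g$-equivariant on $K$. It exists as a quotient of $\Sym_k(H\otimes_kL)$. Algebra maps $A\to R$ correspond to $\h$-ring maps $L\to R^H$ that are $\g$-equivariant on $K$. These in turn correspond to algebra maps $\psi:L\to R^W$ such that
\begin{equation}\label{taylor}
\psi(c)(w)=\varphi(wc)\quad(c\in K,\ w\in W),\qquad\text{where }\varphi(a)=\psi(a)(1).
\end{equation}

Fix an algebra map $\varphi:L\to R$, and consider the maps $\psi$ that induce it. On $K$, $\psi$ is prescribed by \eqref{taylor}. On $L^p$ it must be $a^p\mapsto\varphi(a)^p\cdot1$. These two maps agree on $K^p$. By separability,
\[
L\cong(K\otimes_{K^p}L^p)[T_i]/(T_i^p-t_i^p).
\]
Any $f\in R^W$ with $f(1)=\varphi(t_i)$ satisfies $f^p=\varphi(t_i)^p\cdot1$. So the values $\psi(t_i)(w)$, for $1\neq w\in\mathcal W$, can be chosen arbitrarily, and they determine $\psi$.

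Thus an algebra map $A\to R$ amounts to a map $L\to R$ together with arbitrary images of the $wt_i$. Hence $A$ is the polynomial ring over $L$ in these elements. Let $M$ be its fraction field.
\end{proof}

\begin{corollary}\label{local}
Let $\g$ be the directed union of subalgebras $\h_i$. A $\g$-field is separably differentially closed if and only if it is so as an $\h_i$-field for every $i$. In particular, locally finite-dimensional Lie algebras are admissible.
\end{corollary}
\begin{proof}
One direction follows from Proposition~\ref{induce}, as $M/K$ is separable there. For the other, every formula involves only elements of a single $\h_i$. The last assertion follows from Proposition~\ref{first}.
\end{proof}

This completes the proof of Theorem A. For Theorem D we also need free Lie algebras. The argument is the usual geometric one (compare \cite{PP,Go}), and we claim no novelty for it.

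\begin{proposition}\label{free}
Free Lie algebras are admissible.
\end{proposition}
\begin{proof}
By Corollary~\ref{local}, we may assume that $\g$ is free on a finite set $\Delta$. Consider a smooth pair $(E,g)$ in $K[x]$ together with, for each $\d\in\Delta$, a derivation $D_\d$ of $K[x,1/g]$ that extends $\d|_K$ and preserves $(E)$. The corresponding axiom asks for $a$ in $K$ with $E(a)=0$, $g(a)\neq0$ and $\d a=(D_\d x)(a)$ for all $\d\in\Delta$. These axioms are first-order, as in Remark~\ref{fo}. They hold in separably differentially closed $\g$-fields, since $K[x,1/g]/(E)$ is a nonzero separable $\g$-ring.

Conversely, suppose $K$ satisfies the axioms, and let $a$ satisfy a quantifier-free formula over $K$ in a separable extension $L$. After lengthening $a$, we may assume that the formula consists of polynomial equations and equations $\d x_j=x_l$ with $\d\in\Delta$. Let $\pi:L\to K(a)$ be a $K(a)$-linear projection. Each $\pi\d$ is a derivation of $K(a)$ that extends $\d|_K$ and satisfies the same equations. By Fact~\ref{alg}(4), there is a smooth pair with $K[x,1/g]/(E)=K[a,1/g(a)]$ such that this ring contains the entries of every $\pi\d a$. Lift $\pi\d$ to $D_\d$. The corresponding axiom gives a solution in $K$.
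\end{proof}

\section{Completions of the theory $\SDCF_\g$}

In this section and the next, $\g$ is admissible. If $\g$ is finitely generated, then $C_K$ is definable, so the value of $\epsilon$ is expressed by first-order sentences. In the other case we have the following.

\begin{lemma}\label{manyconst}
If $\g$ is not finitely generated, then a $\kappa$-saturated model $M$ of $\SDCF_\g$ has a differential $p$-basis of size at least $\kappa$.
\end{lemma}
\begin{proof}
By saturation, it suffices to find, for each finitely generated subalgebra $\h$ and each $n$, some $n$ elements of $M$ that are $p$-independent and killed by $\h$. Choose $\d\in\g\setminus\h$. The polynomial ring $M\otimes_k\Sym_k((H/H\h)^n)$ has differential generators $x_1,\dots,x_n$ killed by $\h$. By PBW the elements $\d^{p^i}x_j$ are algebraically independent, so $\det(\d^{p^i}x_j)_{1\le i,j\le n}\neq0$. Hence $M$ contains elements $a_j$ killed by $\h$ with $\det(\d^{p^i}a_j)\neq0$. Since the $\d^{p^i}$ are derivations, the $a_j$ are $p$-independent.
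\end{proof}

\begin{theorem}\label{bf}
Let $M,M'\models\SDCF_\g$, with $\epsilon(M)=\epsilon(M')$ if $\g$ is finitely generated. Let $\sigma:K\to K'$ be an isomorphism between $\g$-subfields of $M$ and $M'$ such that $M/K$ and $M'/K'$ are separable. Then $\sigma$ is elementary.
\end{theorem}
\begin{proof}
We may assume that $M$ and $M'$ are $\kappa$-saturated, where $\kappa>|K|+|\mathcal L_\g|$. We show that the isomorphisms as in the statement with domain of size less than $\kappa$ form a back-and-forth system. Given $a\in M$, choose $L\preceq M$ of size less than $\kappa$ containing $K$ and $a$. Extend a differential $p$-basis $B_0$ of $K$ to a differential $p$-basis $B_0\sqcup B$ of $L$.

The set $\sigma(B_0)$ is $p$-independent in $M'$. There is $B'\subseteq C_{M'}$ with $|B'|=|B|$ such that $\sigma(B_0)\sqcup B'$ is $p$-independent in $M'$. If $\g$ is finitely generated and $\epsilon(M)$ is finite, this follows from $\epsilon(L)=\epsilon(M')$. Otherwise it follows from saturation and Lemma~\ref{manyconst}.

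By Lemma~\ref{const}(2), $\sigma$ extends to an isomorphism $K(B)\to K'(B')$, and $L/K(B)$ is separable. By Corollary~\ref{embed}, it extends further to an embedding of $L$ in $M'$. The image has differential $p$-basis $\sigma(B_0)\cup B'$, so $M'$ is separable over it by Lemma~\ref{const}(1). The other direction is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem B]
Every extension of $k$ is separable, so Theorem~\ref{bf} applies to the identity of $k$. To realise a given $\epsilon$, apply Lemma~\ref{exist} to a rational function field over $k$ in $\epsilon$ variables, with the trivial action.
\end{proof}

\section{Model theoretic properties of $\SDCF_\g$}

Fix a completion $T$ of $\SDCF_\g$. The three subsections together prove Theorem C.

\subsection{Quantifier elimination}
Theorem~\ref{bf} says that isomorphisms between $\mathcal L_\g^\lambda$-substructures of models of $T$ are elementary. Hence we obtain the following.

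\begin{corollary}\label{qe}
$T$ eliminates quantifiers in $\mathcal L_\g^\lambda$.
\end{corollary}

If $\g$ is finitely generated, one may instead add field inversion and the differential $\lambda$-functions $\ell_{n,i}$ of \cite[\S6.2]{IL}. By Lemma~\ref{const}(1) they give the same substructures. This works for every $\epsilon$, without naming a differential $p$-basis.

\subsection{Equationality}
We use a differential version of the tame formulas of Martin-Pizarro and Ziegler \cite{MZ}. The \emph{tame} formulas form the smallest class with the following two properties. It contains $q(x)=0$ for every $q\in k\{x\}$. For $q_0,\dots,q_n\in k\{x\}$ and $\psi(x,z)$ tame, it contains
\begin{equation}\label{tame}
\Dep(q_1,\dots,q_n)\ \vee\ \exists z\,\Big(q_0=\sum_{l=1}^nz_l^pq_l\ \wedge\ \psi(x,z)\Big).
\end{equation}

Every formula is equivalent in $T$ to a Boolean combination of tame ones. To see this, note that $\Dep(q_1,\dots,q_n)$ is tame (take $1=0$ for $\psi$), and so is $\psi(x,0)$. If $\phi$ denotes \eqref{tame}, then the result of substituting $\lambda_{n,l}(q_0,\dots,q_n)$ for each $z_l$ in $\psi$ is equivalent to
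\[
\big(\neg\Dep(q_1,\dots,q_n)\wedge\phi\big)\vee\big((\Dep(q_1,\dots,q_n)\vee\neg\Dep(q_0,\dots,q_n))\wedge\psi(x,0)\big).
\]
Now use Corollary~\ref{qe} and remove the $\lambda$-symbols one at a time, starting with an innermost one.

Let $M\models T$. An \emph{array} is a family $u=(u_{ij})$ of elements of $M$, indexed by the pairs $i\leq j$ from an infinite set $J\subseteq\NN$. It has \emph{finite rank} if $u_{ij}=\alpha_i\cdot\beta_j$ for some vectors $\alpha_i,\beta_j\in M^s$, with $s$ fixed. It is \emph{rational} if it is the entrywise quotient of two arrays of finite rank, the second with no zero entry. Under entrywise operations, the rational arrays form an $M$-algebra. By the Leibniz rule, this algebra is closed under every derivation of $M$.

\begin{lemma}\label{arrays}\
\begin{enumerate}
\item If $u$ is rational and $u_{ij}=0$ for all $i<j$, then $u_{ii}=0$ for all but finitely many $i$.
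\item If $u$ is an array and $u^p$ is rational, then $u$ is rational after removing finitely many indices from $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $u_{ij}=\alpha_i\cdot\beta_j$. The square matrix $(\alpha_i\cdot\beta_j)_{i,j\in J}$ is triangular and has rank at most $s$. So at most $s$ of its diagonal entries are nonzero.

(2) Write $u^p=u'/u''$ as in the definition, and put $v=uu''$. Then $v^p=u'(u'')^{p-1}$ has finite rank. Hence $v_{ij}=\alpha_i\cdot\beta_j$ for some vectors over $M^{1/p}$. Choose $i_0$ such that the $\alpha_l$ with $l\leq i_0$ span all the $\alpha_i$. For each $i\geq i_0$, consider the linear system
\[
v_{ij}=\sum_{l\leq i_0}c_{il}v_{lj}\qquad(j\geq i)
\]
in the unknowns $c_{il}$. It has coefficients in $M$ and a solution in $M^{1/p}$, so it has a solution in $M$. Thus $v$ has finite rank on the indices $\geq i_0$, and $u=v/u''$ is rational there.
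\end{proof}

\begin{theorem}
$T$ is equational, and it is not superstable.
\end{theorem}
\begin{proof}
We use the classical fact that $M$ has a derivation $\partial$ with kernel $M^p$. To construct one, set $\partial t=t^{p+1}$ for all $t$ in a $p$-basis of $M$. The $p$-monomial $\prod t^{e_t}$ is then an eigenvector with eigenvalue $(\sum e_tt)^p\in M^p$, which vanishes only when all $e_t$ are zero. Consequently $\Dep(y_1,\dots,y_n)$ holds if and only if the Wronskian $\operatorname{Wr}(y_1,\dots,y_n)$ with respect to $\partial$ is zero. No relation between $\partial$ and $\g$ is needed.

We prove the following by induction on a tame formula $\phi$: \emph{if $w$ is a tuple of rational arrays and $\phi(w_{ij})$ holds for all $i<j$, then $\phi(w_{ii})$ holds for some $i$.} For $q(x)=0$ this is Lemma~\ref{arrays}(1).

Let $\phi$ be \eqref{tame}, and suppose that $\phi(w_{ii})$ fails for all $i$. The rational array $\operatorname{Wr}(q_1(w),\dots,q_n(w))$ is then nonzero at every diagonal position. By Ramsey's theorem and Lemma~\ref{arrays}(1), we can shrink $J$ so that it has no zero entry. The second disjunct of \eqref{tame} now holds at $w_{ij}$ for $i<j$. So $\operatorname{Wr}(q_0(w),\dots,q_n(w))$ vanishes off the diagonal. After shrinking $J$ again, it vanishes everywhere.

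Hence there are unique arrays $z_1,\dots,z_n$ with $q_0(w)=\sum_lz_l^pq_l(w)$. Applying $\partial^r$ for $r<n$ and using Cramer's rule, we see that each $z_l^p$ is rational. By Lemma~\ref{arrays}(2), we may assume that each $z_l$ is rational. But $\psi(w_{ij},z_{ij})$ holds for $i<j$ and fails for $i=j$. This contradicts the induction hypothesis.

Taking $w_{ij}=(a_i,b_j)$ shows that a tame formula is an equation for every partition of its variables. So $T$ is equational.

Finally, $M$ is existentially closed in the fraction field of $M\{y\}$, so $\g$ acts nontrivially on $M$ and $M$ is imperfect. The groups $M^{p^n}$ form a descending chain of definable additive subgroups, each of infinite index in the previous one. This rules out superstability.
\end{proof}

\subsection{Prime model extensions}
We adapt the constrained constructions of \cite{IL}.

\begin{theorem}
If $\g$ is finite-dimensional, then $T$ has a prime model over every subset of a model. If $k$ is countable, it is unique up to isomorphism over that subset.
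\end{theorem}
\begin{proof}
We may assume that the subset is an $\mathcal L_\g^\lambda$-substructure $K$ of a model $M$. Let $\epsilon=\epsilon(M)$ and let $B_0$ be a differential $p$-basis of $K$. Choose $B\subseteq C_M$ with $B_0\sqcup B$ $p$-independent in $M$, as follows. If $\epsilon$ is finite, take $|B_0\cup B|=\epsilon$. If $\epsilon=\infty$, take $B$ empty when $B_0$ is infinite, and countably infinite otherwise.

Define a continuous chain of $\g$-fields by $K_0=K(B)$ and $K_{\alpha+1}=K_\alpha\langle a_\alpha\rangle$, where $a_\alpha$ is constrained over $K_\alpha$ and does not lie in it. Continue as long as such a tuple exists.

Let $M'\models T$ be any separable extension of $K$. We construct compatible $K$-embeddings $K_\alpha\to M'$ such that $M'$ is separable over each image. For $\alpha=0$, use $\epsilon(M')=\epsilon$ and Lemma~\ref{const}(2). At limit stages take unions. At a successor stage, Corollary~\ref{embed} gives a solution of $\phi_{a_\alpha}$ in $M'$. Since $M'/K_\alpha$ is separable, this solution has the same ideal as $a_\alpha$, so the embedding extends to $K_{\alpha+1}$. By Lemmas~\ref{constrained} and \ref{const}(1), $M'$ is separable over the new image.

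Taking $M'=M$ shows that the chain stops, say at $L$, and that $\epsilon(L)\leq\epsilon$. The field $L$ is constrainedly closed, and $B_0\cup B$ is $p$-independent in it. So $L\models T$ by Theorems A and B. By Theorem~\ref{bf}, all the embeddings $L\to M'$ just constructed are elementary, so $L$ is prime over $K$.

Uniqueness is Shelah's theorem for countable stable theories in which prime models exist over all sets \cite[Ch.~9]{TZ}.
\end{proof}

\begin{remark}
Finite dimension cannot be dropped. Let $k=\mathbb F_p$ and let $\g$ be abelian with basis $\d_1,\d_2,\dots$. Let $a$ be an element of a model $M$ with $\d_1a\neq0$, so that $a\notin M^p$. Let $\psi$ be a quantifier-free $\mathcal L_\g^\lambda$-formula true of $a$, involving only $\d_1,\dots,\d_r$. Keep these derivations on $M$ and discard the others. We can let the others act as zero. Alternatively, we can use Proposition~\ref{induce} over $k$, with $a$ in the $p$-basis, to arrange $\d_{r+1}a\neq0$. By Lemma~\ref{exist}, both $\g$-fields have separable extensions that are models of the complete theory $\SDCF_\g$, and $\psi(a)$ holds in both. So no isolated type contains $\d_1x\neq0$, and there is no prime model over $\emptyset$.
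\end{remark}

\section{Lie algebras that are not admissible}

The first result is an analogue of the theorem of Eklof and Sabbagh \cite{ES} relating coherence to model companions of theories of modules.

\begin{proposition}\label{coherent}
If $\g$ is admissible, then $H$ is left coherent.
\end{proposition}
\begin{proof}
Let $h_1,\dots,h_r\in H$ and $Z=\{c\in H^r:\sum c_ih_i=0\}$. We must show that $Z$ is finitely generated. We claim that for $M\models\SDCF_\g$ and $b\in M^r$,
\[
M\models\exists y\bigwedge_ih_iy=b_i\quad\Longleftrightarrow\quad\sum_ic_ib_i=0\text{ for all }c\in Z.
\]
The forward implication is clear. For the converse, put $V=\sum Hh_i$. Then $h_i\mapsto b_i$ defines an $H$-linear map $V\to M$. The $\g$-ring $M\otimes_{\Sym_kV}\Sym_kH$ is a polynomial ring over $M$, and in it the image of $1\in H$ is a solution. Its fraction field is separable over $M$, so $M$ contains a solution.

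By compactness, the conditions indexed by some finite $Z_0\subseteq Z$ imply all the others in every model. By Lemma~\ref{exist}, the ring $\Sym_k(H^r/HZ_0)$ embeds in a model. Taking for $b$ the image of the standard basis of $H^r$, we get $Z=HZ_0$.
\end{proof}

Coherence of enveloping algebras is studied by Sierra and Timmins \cite{ST}. Their non-coherent shift algebra \cite[Proposition 3.3]{ST} is the basic example for the next lemma. The idea of the lemma comes from the splitting theorem of Bieri and Strebel for groups \cite{BS}.

\begin{lemma}\label{pingpong}
Let $x,y\in\g$, put $y_n=(\ad x)^ny$, and let $\n$ be the subalgebra generated by the $y_n$. Suppose that the $y_n$ are linearly independent modulo $[\n,\n]$ and that $H$ is left coherent. Then $\g$ contains a free Lie algebra of rank two.
\end{lemma}
\begin{proof}
The element $x$ normalises $\n$. It does not lie in $\n$, since $y_1\notin[\n,\n]$. By PBW, right multiplication by $x$ is therefore well defined and injective on $H/H\n$. So the left ideal $Q=\{c\in H:cx\in Hy\}$ is contained in $H\n$. By coherence, $Q$ is finitely generated. Writing $\n_j$ for the subalgebra generated by $y_0,\dots,y_j$, we get $Q\subseteq H\n_{j-1}$ for some $j\geq1$.

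From $y_{i+1}=xy_i-y_ix$ we obtain $H\n_j\subseteq Hy+H\n_{j-1}x$. If $cx\in H\n_j$, then $c-c'\in Q$ for some $c'\in H\n_{j-1}$. Thus
\begin{equation}\label{inj}
cx\in H\n_j\quad\Longrightarrow\quad c\in H\n_{j-1}.
\end{equation}

Put $z=y_j$ and $A=U(\n_j)$. By hypothesis there is an algebra map $A\to k[X]$ that kills $\n_{j-1}$ and sends $z$ to $X$. As $H$ is a free right $A$-module, the powers of $X$ filter $H\otimes_Ak[X]$ with successive quotients $H/H\n_j$.

Let $(w_i)$ be a family in $H$ that is linearly independent modulo $H\n_j$. Looking at the lowest power of $X$ in a relation, we see that the elements $w_iz^n\otimes1=w_i\otimes X^n$ are linearly independent. So the $w_iz^n$ are linearly independent modulo $H\n_{j-1}$. By \eqref{inj}, the $w_iz^nx$ are linearly independent modulo $H\n_j$. They remain so when $1$ is added to the family, since they and $H\n_j$ lie in the augmentation ideal.

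Starting from the family $\{1\}$ and iterating, we find that the words in $x$ and $z$ that end in $x$ are linearly independent. Multiplying on the right by $x$ shows that all words in $x$ and $z$ are linearly independent. So $x$ and $z$ freely generate an associative algebra, and hence freely generate a Lie algebra.
\end{proof}

\begin{proof}[Proof of Theorem D]
Part (1) is Proposition~\ref{coherent}. A free Lie algebra of rank two satisfies no nontrivial identity. So, by (1) and Lemma~\ref{pingpong}, a Lie algebra with a nontrivial identity is not admissible if it contains $x,y$ for which the $y_n$ are linearly independent modulo $[\n,\n]$.

\smallskip

(2) One direction is Theorem A. For the other, let $\g$ be solvable and let $\h$ be a finitely generated subalgebra of infinite dimension, with derived series $\h^{(i)}$. Take $i$ maximal such that $\h/\h^{(i)}$ is finite-dimensional. This quotient is finitely presented, so $\h^{(i)}$ is finitely generated as an ideal of $\h$. Thus $V=\h^{(i)}/\h^{(i+1)}$ is a finitely generated $U(\h/\h^{(i)})$-module of infinite dimension.

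If every element of a basis of $\h/\h^{(i)}$ acted locally finitely on $V$, then $V$ would be finite-dimensional by PBW. So there are $x\in\h$ and $y\in\h^{(i)}$ such that the $y_n$ are linearly independent modulo $\h^{(i+1)}$. Since $[\n,\n]\subseteq\h^{(i+1)}$, the algebra $\g$ is not admissible.

\smallskip

(3) If $\mathcal V$ consists of all Lie algebras, use Proposition~\ref{free}. By Zelmanov's theorem, a Lie algebra satisfying an Engel identity is locally nilpotent (see \cite[Theorem 1.1]{Ze}). It is then locally finite-dimensional, so Theorem A applies.

In the remaining case, let $x$ and $y$ be two of the free generators of $\g$. As no Engel identity holds in $\mathcal V$, every $y_n$ is nonzero. As $k$ is infinite, $\g$ is graded by multidegree. The $y_n$ have distinct multidegrees and have degree one in $y$, while $[\n,\n]$ is spanned by elements of degree at least two in $y$. So the $y_n$ are linearly independent modulo $[\n,\n]$, and $\g$ is not admissible.
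\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R. Bieri and R. Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. 53 (1978), 258--278.

\bibitem{DL} J. Dobrowolski and O. Le\'on S\'anchez, \emph{Fields with Lie-commuting and iterative operators}, arXiv:2506.19489.

\bibitem{ES} P. Eklof and G. Sabbagh, \emph{Model-completions and modules}, Ann. Math. Logic 2 (1971), 251--295.

\bibitem{Er} Yu. L. Ershov, \emph{Fields with a solvable theory}, Soviet Math. Dokl. 8 (1967), 575--576.

\bibitem{Go} J. Gogolok, \emph{Existentially closed fields with operators in various categories}, arXiv:2606.17038.

\bibitem{IL} K. Ino and O. Le\'on S\'anchez, \emph{Separably differentially closed fields}, arXiv:2302.11319.

\bibitem{Ko} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{KLM} P. Kowalski, O. Le\'on S\'anchez and A. Martin-Pizarro, \emph{Forking independence in differentially closed fields of positive characteristic}, arXiv:2511.04911.

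\bibitem{MZ} A. Martin-Pizarro and M. Ziegler, \emph{Equational theories of fields}, arXiv:1702.05735.

\bibitem{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{Pi} D. Pierce, \emph{Fields with several commuting derivations}, J. Symb. Log. 79 (2014), 1--19.

\bibitem{PP} D. Pierce and A. Pillay, \emph{A note on the axioms for differentially closed fields of characteristic zero}, J. Algebra 204 (1998), 108--115.

\bibitem{Ro} A. Rosenfeld, \emph{Specializations in differential algebra}, Trans. Amer. Math. Soc. 90 (1959), 394--407.

\bibitem{ST} S. J. Sierra and J. Timmins, \emph{On coherence of enveloping algebras of infinite-dimensional Lie algebras}, arXiv:2611.27824.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Cambridge University Press, 2012.

\bibitem{Wo} C. Wood, \emph{The model theory of differential fields revisited}, Israel J. Math. 25 (1976), 331--352.

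\bibitem{Ya} Y. Yaffe, \emph{Model completion of Lie differential fields}, Ann. Pure Appl. Logic 107 (2001), 49--86.

\bibitem{Ze} E. Zelmanov, \emph{Lie algebras and torsion groups with identity}, J. Comb. Algebra 1 (2017), 289--340.

\end{thebibliography}

\end{document}
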